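# Spin Textures and the Energy of the Doped Nagaoka State

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carriers in the $U=\infty$ Hubbard model feel a twisted spin background as a magnetic field, and it has remained unclear how much energy they can gain from this at a small but finite doping $\delta$. Here a rigorous lower bound is derived which reduces the quantum problem, at order $\delta^2$, to fermions in a static texture. Quantum fluctuations enter only through a factor in the spin stiffness, equal to $1/(\pi-1)$ on the square lattice. It follows that the $\delta^2$ term of the ground state energy is at least 96.2% of its ferromagnetic value, and that the flux state proposed by Schulz is not a ground state. For hopping of sufficiently long finite range the ferromagnetic value is shown to be exact. Finally, a weak antiferromagnetic exchange is shown to confine the holes to part of the lattice.

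PACS numbers: 71.10.Fd, 75.10.Lp

## 1. INTRODUCTION

A single hole in the $U=\infty$ Hubbard model on the square lattice aligns all the spins [1]. Two holes can already do better by twisting the spins [2], and the known extensions of Nagaoka's argument concern a vanishing density of holes [3]. At finite density $\delta$, variational calculations show that the ferromagnet is unstable for $\delta\gtrsim0.25$ [4,5], and numerical work favors it for $\delta\lesssim0.2$ [6].

The ferromagnet has energy $-4t\delta+2\pi t\delta^2+O(\delta^3)$ per site. The first term is the bottom of the band, so any competition begins with the second. Schulz [7] pointed out a natural competitor: a texture whose Berry flux makes the carriers fill one Landau level. He found a cost of order $t\delta^2$ from band narrowing and a gain of the same order from quantum fluctuations, and left the sign of their sum open.

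To decide such questions one needs a lower bound valid for all states. The best one I know of compares the holes with hard-core bosons [8] and gives $-4t\delta+2\pi t\delta^2/|\ln\delta|$. As $\delta\to0$ it therefore allows the whole Fermi energy to be lost.

I prove that the ground state energy per site $e(\delta)$, in the thermodynamic limit, satisfies

$$
c_*\le\liminf_{\delta\to0}\frac{e(\delta)+4t\delta}{2\pi t\delta^2}\le\limsup_{\delta\to0}\frac{e(\delta)+4t\delta}{2\pi t\delta^2}\le1,\qquad
c_*=\frac{1+2(\pi-2)(3/5)^{3/2}}{\pi-1}=0.9624\ldots \tag{1}
$$

Section 2 reduces the quantum problem to one of static textures. Section 3 proves (1) and excludes the flux state. Section 4 closes the gap in (1) for longer-ranged hopping, and Section 5 adds antiferromagnetic exchange.

## 2. FORMALISM

Let $c_{x\sigma}$ put an electron on the empty site $x$ of an $L\times L$ torus, so that it destroys a hole. Double occupancy is excluded. The hole number is $h_x=c^\dagger_{x\sigma}c_{x\sigma}$ for either $\sigma$, and the spin is described by the matrix $(p_x)_{\sigma\sigma'}=c_{x\sigma}c^\dagger_{x\sigma'}$. The Hamiltonian is

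$$
H=-\sum_{x,r,\sigma}t_r\,c^\dagger_{x\sigma}c_{x+r,\sigma}. \tag{2}
$$

The amplitudes $t_r\ge0$ ($r\neq0$) have finite range and the symmetry of the square, and are positive for nearest neighbors. With nearest neighbors only this is the usual model, in which the sign of the hopping is immaterial. I put $w=\sum_rt_r$ and take $t=\frac14\sum_rt_r|r|^2$ as the unit of energy. The ferromagnet then has energy $-w\delta+2\pi\delta^2+O(\delta^3)$ per site. Measured from the band bottom, the energy is

$$
K=H+w\sum_xh_x=\tfrac12\sum_{x,r}t_rD_{x,x+r},\qquad
D_{xy}=h_x+h_y-\sum_\sigma(c^\dagger_{x\sigma}c_{y\sigma}+\text{h.c.}). \tag{3}
$$

For a permutation $\pi$ of the sites, let $R_\pi$ be the unitary that relabels them, multiplied by the sign of $\pi$. A transposition $R_{xy}$ exchanges two spins, or a spin and a hole, and gives $-1$ on two holes. Thus $D_{xy}$ equals $1-R_{xy}\ge0$ if $x$ or $y$ is empty, and vanishes otherwise.

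The effect of quantum fluctuations will be contained in one number. Mark a spin at $y$, and let a hole sit at $y+s$. A hop by $r$ changes $s$ into $s+r$, except that the hop $r=-s$ changes $(s,y)$ into $(-s,y+s)$. Call a finitely supported real function $\theta(s,r)$ a *circulation* if it changes sign when the hop is reversed and satisfies $\sum_rt_r\theta(s,r)=0$ for all $s$. Define

$$
\frac1f=\inf\Big\{\tfrac12\sum_{s,r}t_r\theta(s,r)^2\;:\;\theta\text{ a circulation},\ \ \tfrac12\sum_st_s\theta(s,-s)\,s=e_1\Big\}. \tag{4}
$$

The Schwarz inequality gives $f\le1$.

For nearest neighbors, a unit current crosses the exchange bond and returns from $-e_1$ to $e_1$ avoiding the origin. The resistance between these two sites in the full lattice is $2-4/\pi$ [9]. By symmetry the vertical bonds at the origin carry no current, so deleting the origin removes a parallel conductance $1/2$. The resistance becomes $\pi-2$, and

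$$
f=\frac1{\pi-1}. \tag{5}
$$

This is the known correlation factor for tracer diffusion by a vacancy [10]. It is also known that correlations lower the stiffness of a single spin wave [4]. What is needed here is a bound for arbitrary states.

Consider any sequence of translation invariant states $\Psi$ with

$$
\langle h_x\rangle=\delta\to0,\qquad L^2\delta\to\infty,\qquad \langle K\rangle/(L^2\delta^2)\to E<\infty .
$$

Mixed states are represented by vectors in an enlarged space. Translation averages of ground states on sufficiently large tori give such sequences, with $E\le2\pi$. Lengths will be measured by $X=\sqrt\delta\,x$.

**Reduction to static textures.** *Along a subsequence there is a random density matrix $\Gamma=\sum_a|u_a\rangle\langle u_a|$ on $L^2(\mathbb R^2;\mathbb C^2)$, with translation invariant law, such that:*

*(i) $0\le\Gamma\le1$, the field $u=(u_a)$ is locally in $H^1$, and $\rho=|u|^2$ has mean $\mathbb E\rho=1$.*

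*(ii) Where $\rho>0$, the coarse-grained spin matrix is a rank-one projector $P(X)$, and $Pu=u$. Elsewhere I set $P=0$.*

*(iii) The energy satisfies*

$$
E\ge\tau_0+f\tau_1,\qquad \tau_0=\mathbb E|P\nabla u|^2,\quad \tau_1=\mathbb E|(1-P)\nabla u|^2. \tag{6}
$$

To interpret this, write $P=zz^\dagger$, $u_a=z\psi_a$ and $A=iz^\dagger\nabla z$, and let $\mathbf\Omega$ be the local spin direction. Then

$$
|P\nabla u|^2=\sum_a|(\nabla-iA)\psi_a|^2,\qquad |(1-P)\nabla u|^2=\tfrac14\rho|\nabla\mathbf\Omega|^2. \tag{7}
$$

With $f$ replaced by 1, the right side of (6) is the static continuum limit of the effective action of Ref. [7], and $\tau_1$ is the band narrowing.

The rest of this section proves the reduction. I borrow comparison paths from the theory of random shuffles [11], circulations from nongradient lattice gases [12], and blocks with few reversed spins from rigorous spin wave theory [13].

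**Moving a hole.** Let $b$ be a square box of side at least 2, and $K_b$ the part of $K$ inside it. A null vector of $K_b$ cannot have two holes in $b$, since hops would bring them to neighboring sites, where $D=2$. A null vector with one hole is invariant under all permutations of $b$, by Nagaoka's theorem [1]. As the box has a finite-dimensional Hilbert space,

$$
\|h_x(R_\pi-1)\Phi\|^2\le C_b\langle\Phi,K_b\Phi\rangle \tag{8}
$$

for every $\Phi$, every $x\in b$ and every permutation $\pi$ of $b$.

In particular, a transposition $\pi$ within distance two of $x$ maps $h_x\Psi$ to $h_{\pi x}\Psi$ with an error of norm at most $C\delta$. Errors add under composition. Along a path of $k$ steps the hole $\circ$ can be exchanged with the last site in fewer than $4k$ such moves:

$$
(\circ,s_1,\dots,s_k)\to(s_1,\dots,s_{k-1},\circ,s_k)\to(\circ,s_k,s_1,\dots,s_{k-1})\to(s_k,s_1,\dots,s_{k-1},\circ).
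$$

Hence $\|R_{xy}h_x\Psi-h_y\Psi\|\le C|x-y|\delta$. The three jumps $x\to y\to y'\to x$ transpose $y$ and $y'$. For distinct sites it follows that

$$
\langle D_{xy}\rangle\le C|x-y|^2\delta^2,\qquad
\langle h_x(1-R_{yy'})\rangle\le C(|x-y|+|x-y'|)^2\delta^2. \tag{9}
$$

For real $\gamma$, let $c[\gamma]=\sum_x\gamma_xc_x$, regarded as a spinor. Each component has norm at most $(\sum\gamma_x^2)^{1/2}$, and the definition of $D$ gives

$$
\|c[\gamma]\Psi\|^2=\delta\Big(\sum_x\gamma_x\Big)^2+\delta\sum_x\gamma_x^2-\tfrac12\sum_{x\ne y}\gamma_x\gamma_y\langle D_{xy}\rangle. \tag{10}
$$

**A block with few reversed spins.** Let $\Lambda$ be a box of large side $\ell$, with $n=\ell^2$ sites. Let $\chi_x\ge0$ be a smooth bump on the scale $\ell$, supported in the middle of $\Lambda$, with $\sum\chi_x=1$. It is $O(\ell^{-2})$, and each derivative gives a factor $1/\ell$. Introduce a smeared energy and a smeared gradient,

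$$
K_\chi=\tfrac12\sum_{x,r}\chi_xt_rD_{x,x+r},\qquad
v_j=\tfrac12\sum_{x,r}\chi_xt_rr_j(c_{x+r}-c_x)=c[\gamma^j]. \tag{11}
$$

Here $\gamma^j=-\partial_j\chi+O(\ell^{-4})$ and $\sum_x\gamma^j_x=0$.

Fix $0<f'<f$. Let $\Phi$ have one hole and $N$ down spins in $\Lambda$, and put $\mathcal E=\ell^{-2}\langle\Phi,K_\Lambda\Phi\rangle+\ell^{-6}\|\Phi\|^2$. I claim that

$$
\sum_j\big(\|v_{j\uparrow}\Phi\|^2+f'\|v_{j\downarrow}\Phi\|^2\big)
\le\langle\Phi,K_\chi\Phi\rangle+C\ell^{-6}\|\Phi\|^2+C_N\ell^{-1/2}\mathcal E. \tag{12}
$$

The constant $C$ is independent of $N$, while $C_N$ may depend on $N$ and $f'$.

Let $\Phi(x;Y)$ be the amplitude of $c^\dagger_{x\uparrow}|Y\rangle$, where $|Y\rangle$ is the filled block with down spins on the set $Y$. Permutations act on this basis without signs. Let $\nabla\Phi(x,r;Y)$ be the change of the amplitude when the hole hops by $r$. Giving each hop the weight $\frac12\chi_xt_r$, one has $\langle\Phi,K_\chi\Phi\rangle=\|\nabla\Phi\|^2$.

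A *local difference* will mean the difference of two amplitudes related by a permutation of sites within distance $C_N$ of the hole. By (8), the squares of all local differences sum to at most $C_N\ell^2\mathcal E$. Extend $\Phi(x;Y)$ to $x\in Y$ by its value at a nearest site outside $Y$. Its increments in $x$ at fixed $Y$ are then local differences. Let $\bar\Phi(Y)$ be the mean of $\Phi(x;Y)$ over $x\notin Y$. Since any two sites are joined by at most $2\ell$ bonds,

$$
\sum_Y\max_x|\Phi(x;Y)-\bar\Phi(Y)|^2\le C_N\ell^3\mathcal E,\qquad
\|\bar\Phi\|^2\le2\ell^{-2}\|\Phi\|^2\le2\ell^4\mathcal E. \tag{13}
$$

Write $\simeq$ for equality up to a vector of squared norm at most $C_N\mathcal E/\ell$. A bounded number of terms in each component may then be added or dropped, provided each is an amplitude times $O(\ell^{-3})$ or a local difference times $O(\ell^{-2})$. In both cases the error has squared norm $O(\ell^{-2}\mathcal E)$.

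For the up component, add the terms $x\in Y$, use the form (11), and correct the hops that touch $Y$. This gives

$$
(v_{j\uparrow}\Phi)(Y)=\sum_{x\notin Y}\gamma^j_x\Phi(x;Y)\simeq\langle\alpha_{jY},\nabla\Phi\rangle, \tag{14}
$$

where $\alpha_{jY}$ equals $r_j$ on hops starting with down spins at $Y$, and vanishes otherwise.

For the down component, $(v_{j\downarrow}\Phi)(Y')=\sum_{y\in Y'}\gamma^j_y\Phi(y;Y'\setminus y)$. Put $S^\pm[\gamma]=\sum_y\gamma_yS^\pm_y$. Then (13) and the spin commutator give

$$
v_{j\downarrow}\Phi\simeq S^-[\gamma^j]\bar\Phi,\qquad
\|S^-[\gamma^j]\bar\Phi\|^2\le\|S^+[\gamma^j]\bar\Phi\|^2+C\ell^{-6}\|\Phi\|^2. \tag{15}
$$

The term with $S^+$ vanishes if $N=0$. Otherwise take the minimizers $\theta^1,\theta^2$ of (4) for the directions $e_1,e_2$, among circulations supported in a large fixed square. They have squared norm at most $1/f'$ and are orthogonal by reflection symmetry.

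For a set $Z$ of $N-1$ sites put $F_Z(s,y)=\Phi(y+s;Z\cup y)$. If $y$ or $y+s$ lies in $Z$, use instead a nearby pair of distinct sites outside $Z$. The two properties of a circulation give the exact summation by parts

$$
\tfrac12\sum_{y,s,r}\chi_yt_r\theta^j(s,r)\,\nabla_rF_Z(s,y)
=-\tfrac12\sum_{y,s}t_s\theta^j(s,-s)(\chi_{y+s}-\chi_y)F_Z(s,y). \tag{16}
$$

On both sides the terms with $y$ near $Z$ may be dropped.

On the right, replacing $F_Z$ by $\bar\Phi(Z\cup y)$ costs $C_N\ell^{-4}\cdot\ell^3\mathcal E$ in squared norm, by the Schwarz inequality in $y$ and (13). By the constraint in (4), the coefficient of $\bar\Phi(Z\cup y)$ is then $\gamma^j_y+O(\ell^{-4})$. The remainder costs $C_N\ell^{-6}\|\bar\Phi\|^2$.

On the left, $\nabla_rF_Z$ is a component of $\nabla\Phi$, and replacing $\chi_y$ by $\chi_{y+s}$ costs $C_N\ell^{-2}\mathcal E$. Therefore

$$
(S^+[\gamma^j]\bar\Phi)(Z)\simeq\langle\omega_{jZ},\nabla\Phi\rangle,
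$$

where $\omega_{jZ}(x,r;Y)=\theta^j(x-y,r)$ if $Y=Z\cup y$, and zero otherwise.

The vectors $\alpha_{jY}$ and $\sqrt{f'}\omega_{jZ}$ have squared norms at most $1+O(\ell^{-2})$, and their mutual overlaps are $O(\ell^{-2})$. Within each of the two families a vector overlaps only boundedly many others. Between the families an overlap requires $Z\subset Y$. That part of the Gram matrix has $O(1)$ entries per row and $O(\ell^2)$ per column, and so has norm $O(1/\ell)$. The whole Gram matrix thus has norm at most $1+C_N/\ell$. Bessel's inequality, with (14) and (15), proves (12).

**Removing the spin axis.** Let $N_0\to\infty$ as $\delta\to0$, and choose $\ell$ with $\ell^4\delta\sim\sqrt{N_0}$. Take the growth so slow that $\ell^2\delta$, $N_0/\ell$ and $\ell^{-1/2}\max_{N\le N_0}C_N$ tend to zero, for each $f'$ in a sequence increasing to $f$.

Let $\bar p=n^{-1}\sum_{x\in\Lambda}p_x$, acting on spinor-valued states. Addition of angular momenta gives $0\le\bar p\le1+1/n$. Let $1-\beta$ be the projector on blocks with no hole and total spin at least $n/2-N_0$. It commutes with $\bar p$. For $m>0$ put

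$$
W_0=1+(1/f'-1)(1-\bar p),\qquad W=W_0+m\beta .
$$

On the $S^z$ sector containing $v_j\Phi$ one has $\bar p=\mathrm{diag}(1,0)+O(\sqrt{N+1}/\ell)$. The left side of (12) may therefore be replaced by $\sum_j\langle v_j\Phi,W_0^{-1}v_j\Phi\rangle$. Both sides are now rotation invariant. The inequality thus extends from highest-weight vectors to all one-hole states of spin at least $(n-1)/2-N_0$.

Only this part of $\Psi$ contributes to $(1-\beta)v_j\Psi$. Its weight is at most $\ell^2\delta$, and its projector commutes with $K_\chi$ and $K_\Lambda$. Furthermore $\ell^{-4}\delta=o(\delta^2)$, and $\|v_j\Psi\|^2\le C\delta^2$ by (9) and (10). Since $W^{-1}\le(1-\beta)W_0^{-1}+1/m$,

$$
\limsup\ \delta^{-2}\sum_j\langle v_j\Psi,W^{-1}v_j\Psi\rangle\le E+C/m. \tag{17}
$$

I also need that holes live in polarized blocks:

$$
\|(1-\bar p+\beta)\,c[\chi]\Psi\|^2=o(\delta). \tag{18}
$$

Since $\|c[\chi]\|^2=O(\ell^{-2})$, any part of $\Psi$ of weight $o(\ell^2\delta)$ may be discarded. Let $N_h$ count the holes in $\Lambda$. The part with $N_h=0$ is annihilated, and three cases remain.

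(a) *Several holes.* The anticommutator gives $c[1_\Lambda]^\dagger c[1_\Lambda]\le n+N_h$, hence $\sum_{x<y\in\Lambda}D_{xy}\ge n(N_h-1)$. By (9), the weight of $N_h\ge2$ is $O(\ell^4\delta^2)$, which is negligible.

(b) *One hole and spin $(n-1)/2-N$, with $N\ge N_0$.* On such states $\sum_xh_x\sum_{y<y'}(1-R_{yy'})=N(n-N)\ge N_0n/2$, where $y,y'\ne x$. By (9), their weight is $O(\ell^6\delta^2/N_0)$, again negligible.

(c) *One hole and $N<N_0$.* Here $\beta c[\chi]\Phi=0$. On a highest-weight vector, $\|c_\downarrow[\chi]\Phi\|^2\le C(N+1)\ell^{-4}\|\Phi\|^2$. The same bound follows for $\|(1-\bar p)c[\chi]\Phi\|^2$, which is rotation invariant. The contribution is $O(N_0\ell^{-2}\delta)=o(\delta)$.

This proves (18).

**The continuum limit.** For smooth compactly supported test functions define

$$
c(g)=\sqrt\delta\sum_{x,\sigma}\overline{g_\sigma(\sqrt\delta x)}\,c_{x\sigma},\qquad
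O(\varphi)=\delta\sum_x\varphi(\sqrt\delta x)\,O_x .
$$

Here $O_x$ is $\beta$ or an entry of $\bar p$, for the block centered at $x$. These operators are uniformly bounded. The commutator of any of them with an $O(\varphi)$ has norm $O(\ell\sqrt\delta)\to0$.

Pass to a subsequence along which the expectations of all polynomials in them converge. In the representation defined by the limiting state the $O(\varphi)$ are central and bounded by $\|\varphi\|_1$. Their joint spectral measure defines random fields $p(X)$ and $\beta(X)$, with $p\ge0$, $\mathrm{tr}\,p\le1$ and $0\le\beta\le1$. Since $\|c(g)\|\le\|g\|_2+o(1)$, the Radon–Nikodym theorem gives a random operator $0\le\Gamma\le1$ with

$$
\lim\,\langle \mathcal Z\,c(g')^\dagger c(g)\rangle=\mathbb E\big[\mathcal Z\,\langle g,\Gamma g'\rangle\big] \tag{19}
$$

for every polynomial $\mathcal Z$ in the fields. The joint law inherits translation invariance.

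Put $u_a=\Gamma^{1/2}e_a$ for a fixed orthonormal basis $e_a$. Let $u^\varepsilon$ be $u$ mollified over a distance $\varepsilon$. Equations (9) and (10) give $\mathbb E|u^\varepsilon|^2=1+O(\varepsilon^2)$ and $\mathbb E|\nabla u^\varepsilon|^2\le C$. This proves (i).

The same equations show that $\delta^{-1/2}c[\chi]\Psi$ is within $C\varepsilon+o(1)$ of the lattice vector representing $u^\varepsilon$. Average (18) over the position of the block, and let first $\delta$ and then $\varepsilon$ tend to zero. The result is $\mathbb E\langle u,(1-p+\beta)u\rangle=0$. Thus $\beta=0$ and $pu=u$ where $\rho>0$. Since $\mathrm{tr}\,p\le1$, this proves (ii).

For (iii) use the inequality $2\,\mathrm{Re}\langle\Xi,V\rangle-\langle\Xi,W\Xi\rangle\le\langle V,W^{-1}V\rangle$ with $V=v_j\Psi/\delta$. Take for $\Xi_j(X)$ a finite sum of vectors $\varphi(X)\otimes\mathcal Zc(g)\Psi$, with smooth spinors $\varphi$ supported in a square $Q$. Sum over the block centers in $Q$ with weight $\delta$. In this sum $v_j/\delta$ becomes $c(-\partial_j\varphi)$, up to $o(1)$ in norm. Hence (17) and (19) give

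$$
\mathbb E\int_Q\sum_j\big(2\,\mathrm{Re}\langle\Xi_j,\partial_ju\rangle-\langle\Xi_j,\mathcal W\,\Xi_j\rangle\big)\le(E+C/m)|Q|,
$$

where $\mathcal W=1+(1/f'-1)(1-p)+m\beta$.

The closed span of the test vectors contains $\partial_ju$ and is invariant under multiplication by bounded functions of the fields. One may therefore take $\Xi_j=\mathcal W^{-1}\partial_ju$. Where $\rho=0$, the gradient of $u$ vanishes almost everywhere. Elsewhere $\mathcal W^{-1}=P+f'(1-P)$. Letting $m\to\infty$ and $f'\to f$ proves (6).

## 3. LIMITS ON AN INSTABILITY OF THE NAGAOKA STATE

Multiply $u$ by a cutoff which vanishes outside a large square $Q$ and equals one except in a boundary strip of unit width. This changes the expected particle number and energies in $Q$ only by terms of the order of the perimeter. From now on $u$ and $\Gamma$ denote the truncated objects. Put

$$
\mathcal N=\int\rho,\qquad T_0=\int|P\nabla u|^2,\qquad T_1=\int|(1-P)\nabla u|^2 .
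$$

Let $P_Q=1_QP$, and let $\Sigma$ be the set where it is nonzero. Then $0\le\Gamma\le P_Q$. I write $\phi=\mathbb E|\Sigma|/|Q|$ for the fraction of the plane occupied by the holes.

The first estimate is the argument of Berezin and of Li and Yau [14]. The momentum distribution, summed over spin, is at most $(2\pi)^{-2}\int\mathrm{tr}\,P_Q=(2\pi)^{-2}|\Sigma|$. This is the bound for *one* species, whatever the texture. Filling the lowest momenta gives

$$
T_0+T_1\ge2\pi\mathcal N^2/|\Sigma|. \tag{20}
$$

The second estimate uses a theorem of Laptev and Weidl [15]. For every real $A\in L^2_{\rm loc}(\mathbb R^2)$ and $0\le V\in L^{5/2}$,

$$
\mathrm{Tr}\big[(-i\nabla-A)^2-V\big]_-^{3/2}\le\frac1{10\pi}\int V^{5/2}.
$$

To apply it, the gauge must be made regular. First multiply $u$ by $(1-\varepsilon/|u|)_+$, which changes it arbitrarily little in $H^1$. Then multiply it by a smooth function $0\le\zeta(\mathbf\Omega)\le1$ vanishing near one point of the sphere. A point has zero capacity, so $\int_{S^2}[|\nabla\zeta|^2+(1-\zeta)^2]$ can be made arbitrarily small. Averaging over the position of the point, and using $\int\rho|\nabla\mathbf\Omega|^2<\infty$, shows that this second change is also small in $H^1$ for some position.

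Both operations preserve $\Gamma\le P_Q$. Away from the chosen point $z$ is a smooth function of $\mathbf\Omega$. On the remaining support $A$ is square integrable, and I extend it by zero.

By (7), $T_0$ is now the magnetic kinetic energy of a scalar density matrix bounded by one. With $V=\mu1_\Sigma$, Jensen's inequality yields

$$
\mathcal N\,(\mu-T_0/\mathcal N)_+^{3/2}\le\mu^{5/2}|\Sigma|/10\pi .
$$

The choice $\mu=5T_0/2\mathcal N$ gives

$$
T_0\ge2\pi c_0\,\mathcal N^2/|\Sigma|,\qquad c_0=2(3/5)^{3/2}=0.9295\ldots \tag{21}
$$

This way of lowering the exponent is that of Frank, Loss and Weidl [16].

Now take expectations, use $\mathbb E[\mathcal N^2/|\Sigma|]\ge(\mathbb E\mathcal N)^2/\mathbb E|\Sigma|$, and let $Q$ grow. One obtains $\tau_0+\tau_1\ge2\pi/\phi$ and $\tau_0\ge2\pi c_0/\phi$. Hence (6) gives

$$
E\ge f(\tau_0+\tau_1)+(1-f)\tau_0\ge\frac{2\pi}{\phi}\big[f+(1-f)c_0\big]. \tag{22}
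$$

With $\phi\le1$ and (5), this proves (1). For ground states it also gives $\phi\ge c_*$. On at least 96% of the lattice the spins are thus saturated on all scales small compared with the distance between holes.

The question of Ref. [7] can now be answered. The effective field of the limiting texture has magnitude

$$
|B|=\tfrac12|\mathbf\Omega\cdot\partial_1\mathbf\Omega\times\partial_2\mathbf\Omega|\le\tfrac14|\nabla\mathbf\Omega|^2 .
$$

Equations (6), (7) and (21) therefore give, for nearest-neighbor hopping,

$$
E\ge2\pi c_0+\frac{\mathbb E[\rho|B|]}{\pi-1}. \tag{23}
$$

One filled Landau level means $|B|=2\pi$. Any sequence of states with such a limiting texture, however it is dressed by fluctuations, has $E\ge1.39\cdot2\pi$. It lies above the ferromagnet. Fluctuations can cancel at most the fraction $1-f\approx0.533$ of the band narrowing.

Since the texture is allowed to be random, the conclusion includes spin singlets formed by superposing such textures. More generally, (23) shows that the mean field felt by a hole in a ground state is below $0.151$ flux quanta per hole.

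## 4. LONGER-RANGED HOPPING

For $f=1$, the bound (22) would coincide with the ferromagnetic energy. I now show that the ferromagnetic value is already exact when $f$ exceeds a universal number $f_*<1$. The reason is that a texture smears the Fermi surface, so that (20) has a remainder which controls $T_1$.

Let $\xi_k=k^2-\mu$, with positive and negative parts $\xi_\pm$, and define

$$
\mathcal D=\mathrm{Tr}\,\xi_+\Gamma+\mathrm{Tr}\,\xi_-(P_Q-\Gamma)=T_0+T_1-\mu\mathcal N+\frac{\mu^2|\Sigma|}{8\pi}. \tag{24}
$$

Both $\Gamma$ and $P_Q-\Gamma$ lie between 0 and 1, and so dominate their squares. A similar step is used in Ref. [17]. In momentum space $P_Q$ has a kernel $\hat P(k'-k)$. Keeping only matrix elements across the Fermi surface, and minimizing over each $\Gamma_{k'k}$, gives

$$
\mathcal D\ge\iint_{\xi_k<0<\xi_{k'}}\Big(\xi_{k'}|\Gamma_{k'k}|^2+|\xi_k|\,|\hat P(k'-k)-\Gamma_{k'k}|^2\Big)\ge\int d^2q\,|\hat P(q)|^2I(q), \tag{25}
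$$

where

$$
I(q)=\int_{\xi_k<0<\xi_{k+q}}\frac{|\xi_k|\,\xi_{k+q}}{|\xi_k|+\xi_{k+q}}\,d^2k .
$$

Take $\mu=1$ for the moment. The function $I$ is continuous, positive for $q\ne0$, and tends to $\pi/2$ at infinity. For small $q$, both energies are at least of order $|q|$ on an area of order $|q|$. By scaling, $I(q)\ge c\mu\min(q^2,\mu)$ with a universal $c>0$.

Next let $\kappa(k)=k\,\eta(k^2/\mu)$, where $0\le\eta\le1$ is a fixed smooth function of compact support, equal to one on $[0,2]$. Then

$$
|k-\kappa(k)|^2\le2\xi_+(k),\qquad \int|\kappa(k+q)-\kappa(k)|^2d^2k\le C\mu\min(q^2,\mu).
$$

Since $\Gamma^{1/2}=P_Q\Gamma^{1/2}$, the triangle inequality for Hilbert–Schmidt norms gives

$$
T_1^{1/2}=\|(1-P_Q)\,k\,\Gamma^{1/2}\|_2\le\|[\kappa,P_Q]\|_2+\|(k-\kappa)\Gamma^{1/2}\|_2 .
$$

The square of the first term is $\int|\hat P(q)|^2\int|\kappa(k+q)-\kappa(k)|^2$, which is at most $C\mathcal D$ by (25). The square of the second is at most $2\mathcal D$. Hence

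$$
T_1\le C_1\mathcal D \tag{26}
$$

with a universal constant $C_1$.

Choose $\mu=4\pi/\phi$. Then $\mathbb E\mathcal D/|Q|$ tends to $d=\tau_0+\tau_1-2\pi/\phi\ge0$, and (6) and (26) give

$$
E\ge\frac{2\pi}{\phi}+\big[1-(1-f)C_1\big]d. \tag{27}
$$

If $f>f_*=1-1/C_1$, it follows that

$$
e(\delta)=-w\delta+2\pi t\delta^2+o(\delta^2). \tag{28}
$$

In a ground state, (27) also forces $\phi=1$ and $d=0$. By (25), $\mathbb E\int|P_Q(X+X_0)-P_Q(X)|^2dX=o(|Q|)$ for every $X_0$. Translation invariance then makes $P$ almost surely constant. Consequently the squared total spin of a box containing any fixed mean number of holes, however large, divided by its saturated value, tends to one as $\delta\to0$.

To see that $f>f_*$ occurs, take $t_r$ constant for $0<|r|_\infty\le M$. In the present units it is of order $M^{-4}$. Put $\theta(s,-s)=s_1$. This satisfies the constraint in (4) and contributes exactly 1 to the norm. It leaves sources of size $O(M)$, with zero sum, on the sites within range.

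Each such site is within range of order $M^2$ sites of the inner square $0<|s|_\infty\le M/2$. Spread its source evenly over these. The inner square is a complete graph, on which the resulting sources, again $O(M)$, can be cancelled directly. In all, $O(M^4)$ bonds carry $\theta=O(1/M)$. Thus $1/f=1+O(M^{-2})$, and (28) holds for every sufficiently large fixed $M$.

## 5. ANTIFERROMAGNETIC EXCHANGE

A large finite $U$ generates an exchange $J=4t^2/U$. I consider the corresponding $t$–$J$ model, obtained by adding to (2) the term $-J\sum_x\epsilon_x$. Here $\epsilon_x$ is the sum of the singlet projectors on the bonds $(x,x+e_1)$ and $(x,x+e_2)$. Let $-\epsilon_0J$ be the energy per site of the undoped antiferromagnet. Comparison of trial states suggests phase separation below $\delta_c=(\epsilon_0J/2\pi t)^{1/2}$ [18].

Let $\delta$ and $J$ tend to zero with $\lambda=\delta_c/\delta\ge1$ fixed. Ground states still have $\langle K\rangle=O(L^2\delta^2)$, so Section 2 applies, with $\epsilon_x$ included among the coarse-grained fields.

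Its limit satisfies $\epsilon(X)\le\epsilon_0$, since holes only remove positive terms. A singlet projector is also bounded by the number of down spins on its bond, for any choice of axis. Hence $\epsilon(X)=0$ wherever $p(X)$ has rank one.

In units of $2\pi t\delta^2$, the limiting energy per site above $-w\delta$ is therefore at least

$$
c/\phi-\lambda^2(1-\phi).
$$

Here $c=c_*$ for nearest neighbors by (22), and $c=1$ for $f>f_*$ by (27). On the other hand, a ferromagnet on the fraction $1/\lambda$ of the lattice, next to an undoped antiferromagnet, has energy $2\lambda-\lambda^2$. Comparing the two gives

$$
\Big|\,\phi\,\frac{\delta_c}{\delta}-1\Big|\le\sqrt{1-c}. \tag{29}
$$

For nearest neighbors the right side is less than $0.194$. When $\delta<0.83\,\delta_c$, the holes are thus confined in the limit to locally saturated regions, and a finite fraction of the plane is free of them. For $f>f_*$ the occupied fraction is exactly $\delta/\delta_c$.

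## 6. CONCLUSION

At order $\delta^2$, the energy of any state of the $U=\infty$ Hubbard model is bounded below by that of fermions in static textures, with the band narrowing reduced by the tracer correlation factor. On the square lattice this fixes the $\delta^2$ coefficient of the energy to within 4% and rules out the state with one filled Landau level. For sufficiently long-ranged hopping it gives the coefficient exactly, together with saturated magnetization over arbitrarily many hole spacings.

Two points are not settled. First, I have not proved that the limit in (1) equals one for nearest-neighbor hopping. This would follow from (26) with $C_1\le(\pi-1)/(\pi-2)$, or from (21) with $c_0=1$. The latter is known for constant fields [19], but the recent advances on Lieb–Thirring constants [20] do not give it for general fields in two dimensions. Second, all statements here are asymptotic in $\delta$, and they do not establish long-range order at a fixed doping.

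## REFERENCES

1. Y. Nagaoka, Phys. Rev. **147**, 392 (1966); D. J. Thouless, Proc. Phys. Soc. **86**, 893 (1965); H. Tasaki, Phys. Rev. B **40**, 9192 (1989).
2. B. Douçot and X. G. Wen, Phys. Rev. B **40**, 2719 (1989).
3. S. A. Trugman, Phys. Rev. B **42**, 6612 (1990); reviewed by E. H. Lieb, arXiv:cond-mat/9311033.
4. B. S. Shastry, H. R. Krishnamurthy, and P. W. Anderson, Phys. Rev. B **41**, 2375 (1990).
5. G. Pascual and K. Van Houcke, arXiv:2611.26304.
6. L. Liu, H. Yao, E. Berg, S. R. White, and S. A. Kivelson, Phys. Rev. Lett. **108**, 126406 (2012).
7. H. J. Schulz, *Functional Integrals for Correlated Fermions*, arXiv:cond-mat/9411059.
8. F. Becca, L. Capriotti, S. Sorella, and A. Parola, arXiv:cond-mat/0009359.
9. F. Spitzer, *Principles of Random Walk* (Springer, 1976), Sec. 15.
10. K. Compaan and Y. Haven, Trans. Faraday Soc. **52**, 786 (1956); M. J. A. M. Brummelhuis and H. J. Hilhorst, J. Stat. Phys. **53**, 249 (1988).
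11. P. Diaconis and L. Saloff-Coste, Ann. Probab. **21**, 2131 (1993); B. Morris and A. Raymer, *Mixing time of the fifteen puzzle*, Electron. J. Probab. **22** (2017).
12. J. Quastel, Commun. Pure Appl. Math. **45**, 623 (1992).
13. M. Correggi, A. Giuliani, and R. Seiringer, Commun. Math. Phys. **339**, 279 (2015).
14. F. A. Berezin, Math. USSR Izv. **6**, 1117 (1972); P. Li and S.-T. Yau, Commun. Math. Phys. **88**, 309 (1983).
15. A. Laptev and T. Weidl, Acta Math. **184**, 87 (2000).
16. R. L. Frank, M. Loss, and T. Weidl, J. Eur. Math. Soc. **11**, 1365 (2009).
17. R. L. Frank, M. Lewin, E. H. Lieb, and R. Seiringer, Phys. Rev. Lett. **106**, 150402 (2011).
18. P. B. Visscher, Phys. Rev. B **10**, 943 (1974); V. J. Emery, S. A. Kivelson, and H. Q. Lin, Phys. Rev. Lett. **64**, 475 (1990).
19. L. Erdős, M. Loss, and V. Vougalter, Ann. Inst. Fourier **50**, 891 (2000).
20. L. Read and M. R. Schulz, arXiv:2609.10478; J. W. Peteranderl, arXiv:2612.37724.
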